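# Key recovery for the chaos-based cryptograph with an S-box operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An S-box placed in a one-way coupled map lattice reduces the basin of the error function to a point, and this has been taken to imply a practical security of $2^{180}$ [Phys. Lett. A 318, 388 (2003)]. We give two attacks that do not search for this basin. The first uses 2.6 MB of chosen ciphertext against the self-synchronizing form of the system and returns all four key parameters to within $2^{-46}$. In exact arithmetic we bound its failure probability by an explicit constant of the public part of the system; the value of this constant is only estimated. The second uses 153 chosen initial states and leaves at most $2^{48}$ keys. It is proved unconditionally, for every key and in double precision.

PACS numbers: 05.45.Vx, 05.45.Ra

## I. Introduction

Chaos synchronization [1] has led to many cryptosystems. Among the most resistant are one-way coupled map lattices that release only the low bits of their last site [2]. Their security is usually measured by the error function attack (EFA), whose cost is set by the width of a basin around the key [2,3]. Tang, Wang, Lü and Hu [4] inserted an S-box after the four keyed sites. They observed that the basin collapses to a point, estimated the security as $2^{180}$, and argued that chosen ciphertexts do not help the intruder. A later evaluation of the S-box lattice also found nothing cheaper than exhaustive search [5]. Related designs were extended to two dimensions and used for voice communication [6,7].

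Successful attacks have concerned systems without the S-box. Hu, Feng and Meng [8] introduced constant driving, which brings the receiver to a fixed point. The closest work to ours is that of Zhou et al. [9] and Wang et al. [10], who attacked the lattice of [2] by perturbing a constant drive. In [9] one unknown parameter is found by locating drives that put a site at $1/2$. This requires small changes of the drive to give small changes of the keystream, which the S-box prevents. We know of no earlier attack on the system of [4] that beats exhaustive search.

In this paper we reconstruct the signal in front of the S-box. That signal is so smooth in the drive that each new 52-bit value can be predicted up to seven possibilities, and the keystream is needed only to choose among them. We take constant driving from [8] and the use of sites at $1/2$ from [9]. Undoing a modulo operation by smoothness or prediction is known in sampling theory [11,12]. Our second attack uses chosen initial states, as was done for other chaotic stream ciphers in [13,14].

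Sec. II specifies the system and bounds its response to constant driving. Sec. III shows that this response determines every key stably. Sec. IV recovers the response through the S-box, and Sec. V gives the attack with chosen initial states. The last section discusses the scope of the results. No numerical experiment is used.

## II. Chaotic cryptosystem and its response to constant driving

We use the parameters of [4]. Put $g(y)=y(1-y)$, $\varepsilon=0.99$, $\delta=0.01$ and $r_j=3.75+a_j/4$, where ${\bf a}\in(0,1)^4$ is the key. Put $r_j=4$ for $j\ge5$. The receiver, with all variables in $[0,1]$, is

$$y_{n+1}(j)=r_j[\delta g(y_n(j))+\varepsilon g(y_n(j-1))],\quad j=1,\dots,4,6,\dots,10,\tag{1a}$$

$$z_{n+1}=4[\delta g(v_n)+\varepsilon g(y_n(4))],\qquad x_n={\rm int}(2^{52}z_n)\bmod 2^{32},\tag{1b}$$

$$y_{n+1}(5)={\rm Sbox}(x_n)/2^{32},\qquad K_n={\rm int}(2^{52}y_n(10))\bmod 2^{32}.\tag{1c}$$

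The ciphertext $S_n$ gives the drive $y_n(0)=S_n/2^{32}$, which is shifted by $1/8$ if it falls outside $[1/8,7/8]$. The plaintext is $(S_n-K_n)\bmod2^{32}$, so an intruder who sees it knows $K_n$. In bytes, most significant first, the S-box is the bijection

$$(A_1,A_2,A_3,A_4)\mapsto(A_1\oplus A_2\oplus A_3\oplus A_4,\ A_4,\ A_3,\ A_2).\tag{2}$$

Two versions of Eq. (1b) must be distinguished.

(i) In the *feedback version*, $v_n=y_n(5)$. This is Eq. (16) of [4] as printed. A unit change of the S-box output then moves $2^{52}z$ by up to $4\times10^4$. The loop is not contracting, and the natural way to operate it is from a shared initial state.

(ii) In the *self-synchronizing version*, $v_n=z_n$. Every site is then contracting. This agrees with the simulation procedure described in [4], where the two ends start from arbitrary states and only 100 iterations are discarded.

Secs. II–IV treat version (ii) in exact arithmetic. Sec. V treats both versions in double precision.

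Let the ciphertext be the constant $2^{31}+t$, and put $\sigma=t/2^{32}$, with $|\sigma|\le0.305$. Write $H_r(y')$ for the unique solution in $[0,1]$ of $y=r[\delta g(y)+\varepsilon g(y')]$. The stationary values are $y_0=1/2+\sigma$ and $y_j=H_{r_j}(y_{j-1})$, and $y_5=z(\sigma)$ is the value in front of the S-box. With $X_j=y_j-1/2$ and $\kappa_j=1/r_j\in[1/4,4/15]$, they obey

$$\kappa_jy_j+\delta X_j^2+\varepsilon X_{j-1}^2=\tfrac14,\qquad j=1,\dots,5.\tag{3}$$

In particular $|H_r'|\le3.96/0.96=4.125$. We also write

$$w(t)=2^{52}z(t/2^{32}),\qquad W(t)={\rm int}\,w(t),\qquad x(t)=W(t)\bmod2^{32}.$$

These functions are even in $t$. The five public sites behind the S-box have the stationary response $\Phi$, the fifth iterate of $H_4$.

In a chain of five sites with constant input, the distances from the stationary values satisfy $d_{n+1}(j)\le0.04\,d_n(j)+3.96\,d_n(j-1)$. For any initial state this gives

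$$d_n\le0.04^n\sum_{i=0}^4\binom ni99^i<\begin{cases}2^{-54},&n\ge20,\\ 2^{-98},&n\ge30.\end{cases}\tag{4}$$

Define the public function $T(x)$ by computing $2^{52}\Phi({\rm Sbox}(x)/2^{32})$ with error below $1/2$ and taking the integer part modulo $2^{32}$. Call $t$ *regular* if $w(t)$ is farther than $2^{-46}$ from every integer. For regular $t$, Eq. (4) gives $x_n=x(t)$ for $n\ge30$. Applying Eq. (4) again to the public sites, the last keystream word $K(t)$ of a run of 60 equal ciphertext words satisfies

$$|K(t)-T(x(t))|\le1.\tag{5}$$

Differences of 32-bit words are always taken cyclically.

We next bound the derivatives of $w$. In the variable $Z=2y-1$, with $\rho=r/4$, each of the first five sites obeys

$$Z_{n+1}(j)=\rho\delta[1-2Z_n(j)^2]+\rho\varepsilon[1-2Z_n(j-1)^2]+(1-\rho)(-1).$$

The right side is a convex combination. For complex $Z$ let $D(Z)=(|Z-1|+|Z+1|)/2-1$. This function is convex, is nonnegative, and vanishes on $[-1,1]$. Expanding the square shows that $D(1-2Z^2)=\psi(D(Z))$, where $\psi(D)=4D+2D^2$. Hence

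$$D_{n+1}(j)\le\delta\psi(D_n(j))+\varepsilon\psi(D_n(j-1)).$$

Substitution shows that the following upper bounds, for $j=0,\dots,5$, are preserved:

$$0.00312,\quad0.0129,\quad0.0537,\quad0.229,\quad1.08,\quad9.$$

The drive is $Z(0)=t/2^{31}$. Take $Z(0)=\xi+d$, with $\xi$ real, $|\xi|\le0.61$ and $|d|\le1/16$. The inequality $|c+d|\le c+{\rm Re}\,d+|d|^2/(2c)$, valid for $c>0$, gives

$$D(Z(0))\le\frac{|d|^2}{2(1-\xi^2)}<0.00312.$$

The iterates at the fifth site are thus polynomials in $t$ with $|Z|\le1+D\le10$ on these discs. They converge on the real segment, so by Vitali's theorem their limit is analytic and obeys the same bound. The discs have radius $2^{27}$ in $t$, and Cauchy's estimate gives, for every key,

$$\frac{|w^{(k)}(t)|}{k!}\le10\times2^{51-27k},\qquad k\ge1,\quad|t|\le0.61\times2^{31}.\tag{6}$$

## III. An error function with a wide basin

Suppose the intruder knows a continuous function $\tilde z$ with $|\tilde z-z|\le\lambda\le10^{-6}$ on $0\le\sigma\le0.3$. We show how he computes the key.

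By Eq. (3),

$$|X_{j-1}|=\sqrt{(\tfrac14-\kappa_jy_j-\delta X_j^2)/\varepsilon},\tag{7}$$

which decreases in both $y_j$ and $\kappa_j$. We define five points by the bold entries below. The entries to their right follow from Eq. (7) at the interval ends, and those to their left from Eq. (3). All bounds are rounded outward and hold for every key.

| | $y_4$ | $y_3$ | $y_2$ | $y_1$ | $\sigma$ |
|---|---|---|---|---|---|
| $P_1$ | .930–.991 | **1/2** | .843–.856 | .643–.697 | .253–.300 |
| $P_2$ | **0.8** | .690–.723 | .739–.780 | .704–.756 | .219–.273 |
| $P_3$ | **1/2** | .843–.856 | .643–.697 | .753–.800 | .190–.249 |
| $P_4$ | below .27 | .930–.991 | **1/2** | .843–.856 | .143–.197 |
| $P_5$ | **0.35** | .897–.905 | .343–.416 | .874–.908 | .079–.175 |

As $\sigma$ decreases, $y_2$ decreases and the points are met in this order. The response $z$ rises from a local minimum at $P_1$, through $P_2$, to the public maximum $z_{\max}=H_4(1/2)$ at $P_3$. It then falls to a local minimum at $P_4$ and rises through $P_5$.

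Both minima can be identified without the key, since $z$ decreases with $|X_4|$. On $[0.253,0.3]$ we have $0.035<y_3<0.856$, hence $y_4>0.12$, so the minimum of $z$ there is at $P_1$. On $[0.143,0.197]$, Eq. (3) gives successively $0.79<y_1<0.913$, $|X_2|<0.2$, $y_3>0.77$ and $y_4<0.72$. The minimum there is therefore at $P_4$.

The intruder proceeds as follows, clipping each computed $\kappa_j$ to $[1/4,4/15]$.

(i) He minimizes $\tilde z$ on $[0.253,0.3]$. Eq. (7) gives $y_4$ at $P_1$, and Eq. (3) with $X_3=0$ gives $\kappa_4$.

(ii) He minimizes $\tilde z$ on $[0.143,0.197]$. Eq. (7) gives $y_4$ and $y_3$ at $P_4$, and Eq. (3) with $X_2=0$ gives $\kappa_3$.

(iii) From the first minimizer he decreases $\sigma$ until $\tilde z=H_4(0.8)$, and from the second until $\tilde z=H_4(0.35)$. This gives points $\sigma_2,\sigma_5$ on the monotone branches through $P_2,P_5$. At each he computes $y_3$ and $y_2$ from Eq. (7), with the signs shown in the table.

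(iv) For a trial value $\kappa$ of $\kappa_1$, he computes $X_1$ at $\sigma_i$ and forms

$$F_i(\kappa)=(\tfrac14-\delta X_2^2-\varepsilon X_1^2)/y_2,\qquad i=2,5.$$

With exact data, $F_2(\kappa_1)=F_5(\kappa_1)=\kappa_2$. He takes for $\kappa_1$ the value minimizing $|F_5-F_2|$, and for $\kappa_2$ the corresponding $F_2$.

To bound the errors, we subtract Eq. (3) for the true and the computed quantities. With $\Delta$ denoting absolute error,

$$\Delta y_{j-1}\le\frac{0.28\,\Delta y_j+1.011\,y_j\Delta\kappa_j}{2\min|X_{j-1}|}.\tag{8a}$$

When $X_{j-1}$ is exact and Eq. (3) is solved for $\kappa_j$, we obtain instead

$$\Delta\kappa_j\le0.277\,\Delta y_j/y_j.\tag{8b}$$

For $\lambda\le10^{-6}$, both the true and the computed values stay within the rounded intervals. At $\sigma_2$ and $\sigma_5$ we have $|X_4|>0.299$ and $|X_4|>0.149$, respectively. Starting from $\Delta y_5\le\lambda$ and $\Delta\kappa_5=0$, Eqs. (8) give the following bounds in units of $\lambda$.

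| | $\Delta y_4$ | $\Delta y_3$ | $\Delta y_2$ | result |
|---|---|---|---|---|
| $P_1$ | 0.33 | | | $\Delta\kappa_4\le0.10$ |
| $P_4$ | 0.61 | 0.24 | | $\Delta\kappa_3\le0.072$ |
| $\sigma_2$ | 0.47 | 0.56 | 0.44 | $\Delta F_2(\kappa_1)\le0.17$ |
| $\sigma_5$ | 0.94 | 0.38 | 1.03 | $\Delta F_5(\kappa_1)\le0.84$ |

Differentiating Eq. (3) at the first site gives

$$F_i'(\kappa)=\frac{2\varepsilon X_1y_1}{(\kappa+2\delta X_1)\,y_2}.$$

For every trial $\kappa$, $X_1$ is positive and is larger at $\sigma_5$ than at $\sigma_2$, while $y_2$ is smaller there. So $F_5-F_2$ is strictly increasing, and step (iv) is a bisection. Within $10^{-6}$ of $\kappa_1$, the first table gives $F_5'>5.6$ and $F_2'<2.1$. Therefore

$$\Delta\kappa_1\le1.01\lambda/3.5\le0.29\lambda,\qquad\Delta\kappa_2\le(0.17+2.1\times0.29)\lambda\le0.78\lambda.$$

Since $\Delta a_j\le64\,\Delta\kappa_j$, we reach, for every key,

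$$\max_j\Delta a_j\le50\lambda.\tag{9}$$

This can be expressed through a new error function, $E({\bf b})=\max_{0\le\sigma\le0.3}|z_{\bf b}(\sigma)-z_{\bf a}(\sigma)|$. In the maximum norm,

$$\min\{10^{-6},\ \|{\bf b-a}\|/50\}\le E({\bf b})\le25\|{\bf b-a}\|.\tag{10}$$

For the lower bound, apply the procedure to $\tilde z=z_{\bf b}$. It returns ${\bf b}$ exactly, and Eq. (9) applies if $E\le10^{-6}$. The upper bound follows from $|\partial y_j/\partial a_j|\le1/(16\times0.96)$ and $\sum_{i=1}^44.125^i<381$. Thus $E$ is comparable to the key mismatch over the whole key space.

## IV. Chosen-ciphertext attack through the S-box operation

We now obtain $\tilde z$ from the keystream. The intruder sends one run of 60 words for each of the following nodes:

$$t=0,\dots,50;\qquad t=2^li\ \ (0\le l\le16,\ 51\le i\le100);\qquad t=2^{17}i\ \ (51\le i\le9834).$$

There are 10685 nodes, so the message has 641100 words, or 2.6 MB. It is the same for all keys. The receiver need not be restarted, and its initial state may be unknown.

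Polynomial extrapolation from the points $t-h,\ t-4h,\dots,t-k^2h$ gives

$$w(t)=\sum_{j=1}^kc_jw(t-j^2h)+R,\qquad c_j=\prod_{i\ne j}\frac{i^2}{i^2-j^2}=2(-1)^{j+1}\frac{\binom{2k}{k-j}}{\binom{2k}k}.$$

The weights sum to one. The binomial theorem, and the Lagrange remainder together with Eq. (6), give

$$\sum_j|c_j|=\frac{4^k}{\binom{2k}k}-1,\qquad|R|\le10\times2^{51-27k}(k!)^2h^k.$$

For $k=10$ and $h\le2^{17}$, these are below $4.68$ and $0.24$. The same bounds hold for $k=3$, $h=1$. The quadratic spacing is essential: ten equally spaced points would amplify errors by 1023.

Let $\widehat W(t)=\sum_jc_jW(t-j^2h)$. Since $W+1/2$ is within $1/2$ of $w$,

$$|W(t)-\widehat W(t)|\le\tfrac12+\tfrac12\times4.68+0.24=3.08.\tag{11}$$

We use $k=3$, $h=1$ for $5\le t\le50$, and $k=10$, $h=2^l$ at the nodes $2^li$ with $0\le l\le17$. By evenness and induction on $l$, every value needed belongs to an earlier node. For $1\le t\le4$ we put $\widehat W(t)=W(t-1)$. Eq. (11) still holds there, because Eq. (3) gives

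$$|w(t)-w(t-1)|\le4.125^5\,2^{-12}(2t-1)<2.1.$$

The attack has three steps.

(i) *Starting values.* The intruder lists all words $x$ for which $2^{52}\Phi({\rm Sbox}(x)/2^{32})$ is within 2 of $K(0)$ modulo $2^{32}$. For each of the $2^{20}$ values of the discarded high bits, he pulls an interval back along the at most 32 branches of $\Phi^{-1}$, using Eq. (7), and then inverts the S-box. Let $M\le2^{32}$ be the length of the list.

(ii) *Continuation.* He takes each listed word as a trial value of $W(0)$ and goes through the nodes in increasing order. At each node he tests the at most seven integers allowed by Eq. (11) against Eq. (5). If exactly one passes, he keeps it. Otherwise he drops the trial.

(iii) *Key computation.* For each surviving trial he interpolates $W+1/2$ from the eight nearest multiples of $2^{17}$ and divides by $2^{52}$. He adds the multiple of $2^{-20}$ that brings the maximum nearest to $z_{\max}$. He then applies Sec. III to the resulting function $\tilde z$.

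Call a word $x$ *ambiguous* if some $x'$ satisfies

$$0<|x'-x|\le6,\qquad|T(x')-T(x)|\le2.\tag{12}$$

This property does not involve the key. Suppose that all nodes are regular and that no $x(t)$ at a node is ambiguous. Then $x(0)$ is listed in step (i). Starting from it, the true value passes every test of step (ii), and a second passing integer would imply Eq. (12). The trial therefore reproduces $W$ at all nodes, up to one common multiple of $2^{32}$. Step (iii) removes this multiple, because $z_{\max}$ is attained at $P_3$.

On the central interval of eight-point interpolation, the sum of the absolute weights peaks at the midpoint, where it is $2(1225+245+49+5)/2048<1.49$. By Eq. (6) the remainder is below $10^{-6}$. Hence $\lambda\le0.75\times2^{-52}$, and Eq. (9) gives

$$\max_j\Delta a_j<2^{-46}.\tag{13}$$

This is half the key resolution of [4], so a key with 45 bits per parameter is obtained exactly by rounding.

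It remains to bound the probability of the exceptions. Let ${\bf a}$ be uniform in $(0,1)^4$, and fix $t,a_1,a_2,a_3$. By Eq. (3),

$$\frac{d\ln y_4}{d\ln r_4}=\frac1{1+2\delta r_4X_4}\in\left[\frac1{1.04},\frac1{0.96}\right].$$

So $y_4$ ranges over an interval $[y_-,y_+]$ of length at most $0.07y_-$, with density at most $16.64/y_-$. Also $y_->0.035$, since every stationary value lies in $(0.035,0.9904)$.

Consider the depth $\zeta=2^{52}(z_{\max}-z)$. By Eq. (3) it is an increasing convex function of $|X_4|$, and

$$3.8\times2^{52}<d\zeta/d(X_4^2)<4.13\times2^{52}.\tag{14}$$

Put $J(x)=[{\rm int}(2^{52}z_{\max})-x]\bmod2^{32}$. The event $x(t)=x$ confines $\zeta$ to unit intervals of period $2^{32}$, whose upper ends are at least $J(x)$. We treat the two sides of $y_4=1/2$ separately.

Take any of these intervals other than the first one met by the range. By convexity, its preimage in $y_4$ is at most $1/(2^{32}-1)$ times as long as that of the preceding gap. Together these intervals contribute a probability of at most

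$$16.64\times0.07/(2^{32}-1)<1.17\times2^{-32}.$$

By Eq. (14), the first interval on each side has a preimage of length at most $0.76\times2^{-26}/\sqrt{J+1}$. If $y_-\ge0.4$, the density is at most $41.6$, and the two sides contribute at most $2^{-20}/\sqrt{J+1}$. If $y_-<0.4$, only one side occurs and $|X_4|>0.07$. The length is then below $2^{-51}$ and the density below 476, so the contribution is below $0.001\times2^{-32}$. In all cases

$${\rm Prob}[x(t)=x]\le2^{-32}\left(1.2+\frac{2^{12}}{\sqrt{J(x)+1}}\right).$$

The same argument, with intervals of length $2^{-45}$ and period 1, bounds the probability that $t$ is not regular by

$$1.2\times2^{-45}+2\times476\sqrt{2^{-97}/3.8}<2^{-39}.$$

Summing over the 10685 nodes gives our first result.

*For the self-synchronizing version in exact arithmetic, the attack returns at most $M$ keys. One of them satisfies Eq. (13), except on a fraction of the key space of at most*

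$$\frac B{4\times10^5}+10^{-7},\qquad B=\sum_{x\ {\rm ambiguous}}\left(1.2+\frac{2^{12}}{\sqrt{J(x)+1}}\right).\tag{15}$$

*Besides at most $M$ executions of step (iii), it needs about $2^{26}+2^{17}M$ evaluations of $\Phi$ or of a branch of its inverse, and never more than $2^{49}$.*

The proof holds for any public bijective S-box, each with its own constant $B$.

The constant $B$ can be found by one pass through the $2^{32}$ values of $T$. We have not made this pass, and the following estimate is heuristic. For the S-box (2), the symmetry $\Phi(1-q)=\Phi(q)$ pairs $(A_1,0,128,A_4)$ with $(A_1,0,128,255-A_4)$. This makes the 1536 such words with $125\le A_4\le130$ ambiguous. If $T$ otherwise behaves like a random function, about $12\times5=60$ further words are ambiguous. The mean weight in Eq. (15) is $1.33$, so we expect $B\approx2\times10^3$, and similarly $M<10$. This would mean success for about 99% of keys at a cost near $2^{26}$. The true $B$ would have to be about a hundred times larger for the bound (15) to reach $1/2$.

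## V. Attack with chosen initial states

If the two ends need a shared initial state and it is sent over the open channel, an intruder can replace it. We now let him choose this state and observe the first keystream words. The ciphertext is arbitrary, and either version of Eq. (1b) is allowed.

Each $a_j$ is now a multiple of $2^{-45}$, which gives the $2^{180}$ keys of [4]. Each site is computed in IEEE double precision as $\delta f(y)+\varepsilon f(y')$, where $f(y)$ is the product of $r$, $y$ and $1-y$ in any order. We write $u=2^{-53}$, and $\varepsilon$ denotes the machine constant.

Fix $j\in\{2,3,4\}$. Set all initial values to zero except $y_0(j-1)=\eta$, with $\eta$ very small. The disturbance advances one site per iteration and stays ahead of the ciphertext. Since ${\rm Sbox}(0)=0$, everything in front of it remains zero, and all self-coupling terms vanish along its leading edge. Hence

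$$z_{6-j}=4\varepsilon^{6-j}\Pi_j\,\eta\,(1+\theta),\qquad\Pi_j=r_j\cdots r_4,\qquad|\theta|<10u.\tag{16}$$

The intruder takes $\eta$ in the interval whose ends are given by

$$4\varepsilon^{6-j}4^{5-j}\eta=0.99\times2^{-52},\qquad4\varepsilon^{6-j}3.75^{5-j}\eta=1.01\times2^{-52}.$$

To check the bound on $\theta$ in this range, note that the inputs of the keyed sites are below $2^{-55}$. There $1-y$ rounds to 1, and each of these at most three sites makes two roundings. In Eq. (1b) the computed $1-y$ is within $u$ of 1, and two more roundings occur. This makes at most nine factors in $[1-u,1+u]$.

Throughout the interval, $2^{52}z_{6-j}<1.23$. The word $x_{6-j}$ is therefore 0 or 1. It is 0 at the lower end and 1 at the upper end.

The keystream distinguishes these cases. If $x_{6-j}=0$, then $K_{12-j}=0$. If $x_{6-j}=1$, Eq. (2) gives $y(5)=257/65536$. The next five sites apply $y\mapsto3.96\,g(y)$ and produce

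$$0.0154682770,\quad0.0603068773,\quad0.2244130330,\quad0.6892452216,\quad0.8481775345.$$

The last value times $2^{20}$ is $889378.606\ldots$, so $K_{12-j}\approx0.606\times2^{32}$. Rounding errors are far too small to make this zero.

The ends of the interval have a ratio below $1.24$, so it contains fewer than $2^{51}$ machine numbers. Bisection with 51 restarts finds two adjacent ones, the smaller giving 0 and the larger giving 1. Their ratio is at most $1+2u$. By Eq. (16), $\Pi_j$ then lies in a known interval of relative width below $23u$.

Adjacent admissible values of $r_j$ differ by $2^{-47}$, a relative amount of at least $16u$. So $\Pi_4$ leaves at most two values of $r_4$. For each of them, $\Pi_3$ leaves at most two values of $r_3$. For each pair, $\Pi_2$ leaves at most two values of $r_2$. This gives our second result.

*For every key, in either version and in double precision, 153 chosen initial states, with one keystream word read from each run, leave at most eight possibilities for $(a_2,a_3,a_4)$. The number of keys remaining for exhaustive search is at most*

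$$8\times2^{45}=2^{48}.\tag{17}$$

## VI. Conclusion and discussion

A needle-like basin does not measure the security of the S-box lattice against an active intruder. With chosen initial states, the figure $2^{180}$ falls to $2^{48}$ without any statistical assumption. With chosen ciphertext alone, the self-synchronizing version yields its key at an expected cost near $2^{26}$, provided $B$ and $M$ are as estimated. Three limits of these results should be kept in view.

First, Eq. (15) is proved, but the numerical value of $B$ is not. The probability in Eq. (15) refers to keys uniform in $(0,1)^4$. For a particular key, success follows whenever its nodes are regular and unambiguous.

Second, Sec. IV concerns exact arithmetic. In double precision some constant runs may end on a short cycle, and the window (11) must be widened. We expect the method to survive these changes but have not proved it. For the feedback version, only the result of Sec. V is claimed.

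Third, neither attack is passive, so the observations on EFA in [4] are not contradicted.

Finally, the attacks show what a redesign must remove. The ciphertext enters the keyed sites smoothly, and everything behind those sites is public, so the intruder can predict the S-box input and test his prediction. The later cipher of Wang and Hu [15] has keyed nonlinear functions at both input and output, and our analysis does not apply to it.
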